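\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\def \A {\mathcal{A}}
\def \B {\mathcal{B}}
\def \F {\mathcal{F}}
\def \HH {\mathcal{H}}
\def \K {\mathcal{K}}
\def \E {\mathbb{E}}
\def \PP {\mathbb{P}}
\def \leq {\leqslant}
\def \geq {\geqslant}
\renewcommand{\proofname}{\textup{\textbf{Proof}}}

\title{Maximising the number of comparable pairs of sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $c(n,m)$ be the largest number of comparable pairs in a family of $m$ subsets of $\{1,\ldots,n\}$. The problem of finding $c(n,m)$, and its counterpart for disjoint pairs, goes back to Daykin, Erd\H{o}s and Frankl in the early 1980s. It is the edge version of the isoperimetric problem on the comparability graph of the Boolean lattice, whose vertex version was solved by Gowty, Horsley and Mammoliti. We determine both maxima up to an absolute constant factor for all $n$ and $m$. The answer has a phase transition at $m=2^{(0.7108\ldots)n}$. We also find, up to $o(n)$, the range of $k$ for which the sets of size at most $k$ or at least $n-k$ form an exactly optimal family. The threshold is $k=p_*n$, where $p_*=0.1945\ldots$ solves $1-2p=p^p(1-p)^{1-p}$. Above it this family is the unique optimum, and below it the family is worse than optimal by an exponential factor.
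\end{abstract}

\section{Introduction}

Write $[n]=\{1,\ldots,n\}$, and call two distinct sets \emph{comparable} if one contains the other. For a family $\F$ of subsets of $[n]$, let $c(\F)$ and $d(\F)$ be the numbers of unordered pairs of distinct members of $\F$ that are comparable and disjoint, respectively. For $m \leq 2^n$ put
\[c(n,m)=\max\{c(\F):\F \subseteq 2^{[n]},\ |\F|=m\},\qquad d(n,m)=\max\{d(\F):\F \subseteq 2^{[n]},\ |\F|=m\}.\]
We give our results on these functions first and their history afterwards. For $0<\theta<1$ define
\begin{equation}\label{E:lambda}
\lambda(\theta)=\max_{p,q \in [0,1]}\Bigl[\bigl((1-p)(1-q)\bigr)^\theta+\bigl(p(1-q)\bigr)^\theta+\bigl((1-p)q\bigr)^\theta\Bigr].
\end{equation}
Our first result gives the order of magnitude of both functions over their whole range.

\begin{theorem}\label{T:order}
There is an absolute constant $C$ such that, for all integers $n \geq 1$ and $2 \leq m \leq 2^n$, both $c(n,m)$ and $d(n,m)$ lie between $\Psi(n,m)/C$ and $C\Psi(n,m)$, where
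\[\Psi(n,m)=\inf_{0<\theta<1}\frac{\lambda(\theta)^n\,m^{2\theta}}{(1+\theta^2n)^{1-\theta}}.\]
\end{theorem}

To make this more explicit we use the entropy functions
\[h(p)=-p\ln p-(1-p)\ln(1-p),\qquad H(p,q)=-p\ln p-q\ln q-(1-p-q)\ln(1-p-q).\]
The order of magnitude is $m^2$ when $m \leq 2^{n/2}$ and $3^n$ when $m \geq e^{h(1/3)n}$, so the interest lies in between. We will see that the maximum in \eqref{E:lambda} is attained at exactly one point $(p,q)$ with $p \geq q$, which we call the \emph{optimal pair} for $\theta$. Let $p_*=0.1945\ldots$ be the unique solution in $(0,\frac12)$ of
\[1-2p=p^p(1-p)^{1-p},\]
and let $\alpha_*=h(p_*)/\ln 2=0.7108\ldots$.

\begin{corollary}\label{C:exponent}
Fix $\alpha$ with $\frac12<\alpha<h(\frac13)/\ln 2=0.918\ldots$. There is a unique $\theta \in (0,1)$ whose optimal pair satisfies $h(p)+h(q)=2\alpha\ln 2$. For $m=\lfloor 2^{\alpha n}\rfloor$, both $c(n,m)$ and $d(n,m)$ are
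\[\Theta\bigl(n^{\theta-1}e^{H(p,q)n}\bigr)\]
as $n \rightarrow \infty$. Moreover, $p=q$ if and only if $\alpha \geq \alpha_*$.
\end{corollary}

The transition at $\alpha_*$ reflects a change in the best constructions. When $p \neq q$, our families treat two halves of the ground set differently. When $p=q$, the natural candidate is
\[\HH_k=\{A \subseteq [n]: |A| \leq k \text{ or } |A| \geq n-k\}.\]
Our last result says that this family is exactly optimal all the way down to the transition.

\begin{theorem}\label{T:exact}
For each $\varepsilon>0$ there is a $\delta>0$ such that the following hold for all large $n$.
\begin{itemize}
\item[\textup{(i)}] If $(p_*+\varepsilon)n \leq k<n/2$, then $c(\F)<c(\HH_k)$ for every family $\F \neq \HH_k$ of subsets of $[n]$ with $|\F|=|\HH_k|$.
\item[\textup{(ii)}] If $\varepsilon n \leq k \leq (p_*-\varepsilon)n$, then $c(\HH_k) \leq e^{-\delta n}c(n,|\HH_k|)$.
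\end{itemize}
\end{theorem}

One reason to study $c(n,m)$ comes from isoperimetry. Let $\Gamma_n$ be the graph on $2^{[n]}$ whose edges are the comparable pairs. Gowty, Horsley and Mammoliti \cite{GowHorMam} found the least size of the vertex boundary of $m$ vertices of $\Gamma_n$, in analogy with Harper's theorem for the hypercube. The other classical isoperimetric question asks how many edges $m$ vertices can span (see \cite[\S16]{Bol} for both questions on the hypercube). For $\Gamma_n$ the answer is $c(n,m)$.

This second question is much the older. It was raised, for comparable and for disjoint pairs, by Daykin, Erd\H{o}s and Frankl (see \cite{AloDasGleSud,AloFra,Guy}). Alon and Frankl \cite{AloFra} proved a conjecture of Daykin and Erd\H{o}s by showing that $c(n,m)$ and $d(n,m)$ are $O(m^{2-\delta^2/2})$ when $m=2^{(1/2+\delta)n}$. Alon, Das, Glebov and Sudakov \cite{AloDasGleSud} showed that $c(n,m)=o(m^2)$ as soon as $m=n^{\omega(1)}2^{n/2}$, and found the extremal families for certain $m \leq 2^{n/2+1}$. They also proved a structural theorem for very large $m$, which includes the conclusion of Theorem~\ref{T:exact}(i) for $k \geq n/3+\sqrt{2n\ln 2}$. In that range $\HH_k$ already contains a constant proportion of all the edges of $\Gamma_n$. More recently, Hunter, Milojevi\'c, Sudakov and Tomon \cite{HunMilSudTom} obtained sharp asymptotics for $m=\Theta(n^a2^{n/2})$ with $a$ a fixed positive integer. For $m=2^{(1/2+\delta)n}$ they showed that $d(n,m)=m^{2-\Theta(\delta/\log(1/\delta))}$, which determines the saving in the exponent up to a constant factor. Throughout the range of Corollary~\ref{C:exponent}, the upper and lower bounds in these papers are exponentially far apart.

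Our methods have several antecedents. The expression in \eqref{E:lambda} occurs, with $\theta$ close to $1$, in the induction in \cite[\S2]{AloDasGleSud}, and the bound $c(n,m) \leq \lambda(\theta)^nm^{2\theta}$ is an instance of the standard tensorisation of hypercontractive inequalities \cite{ODo}. General results from information theory express quantities like $c(n,m)$ as entropy maximisation problems up to a factor polynomial in $n$; see Yu, Anantharam and Chen \cite{YuAnaChe}. The main new step in Theorem~\ref{T:order} is the removal of that factor, uniformly in all parameters. The critical points of \eqref{E:lambda} obey the tree recursion for the hard-core model, so our phase transition corresponds to the uniqueness threshold of that model \cite{Kel}. The link between matrix norms and tree recursions was developed by Galanis, \v{S}tefankovi\v{c} and Vigoda \cite{GalSteVig}. We prove what we need about the recursion directly.

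Section~\ref{S:prelim} analyses \eqref{E:lambda} and derives two inequalities from it. Section~\ref{S:level} sharpens one of these for indicator functions, which gives the upper bound in Theorem~\ref{T:order}. Section~\ref{S:orderProof} contains the matching construction and the proof of Corollary~\ref{C:exponent}. Theorem~\ref{T:exact} is proved in Section~\ref{S:exactProof}, and Section~\ref{S:conc} lists some questions that remain.

\section{Preliminaries}\label{S:prelim}

We write $a \lesssim b$ if $a \leq Cb$ for an absolute constant $C$, and $a \asymp b$ if $a \lesssim b \lesssim a$. For real functions $f$ and $g$ on $2^{[n]}$ let
\[D(f,g)=\sum_{A \cap B=\emptyset}f(A)g(B) \qquad\text{and}\qquad \|f\|_r=\Bigl(\sum_{A \subseteq [n]}|f(A)|^r\Bigr)^{1/r}.\]
We identify families with their indicator functions, so $D(\A,\B)$ counts the disjoint pairs in $\A \times \B$. A \emph{down-set} is a family closed under taking subsets, and $f$ is \emph{decreasing} if $f(A) \geq f(B)$ whenever $A \subseteq B$. Given $\theta \in (0,1)$, we always put
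\[r=\frac1\theta \qquad\text{and}\qquad s=\frac{1}{1-\theta}.\]

We will need a weighted version of \eqref{E:lambda}. For $z>0$, let $\lambda_z$ be the maximum over $[0,1]^2$ of
\[R_z(p,q)=\bigl((1-p)(1-q)\bigr)^\theta+z\bigl(p(1-q)\bigr)^\theta+z\bigl((1-p)q\bigr)^\theta,\]
so that $\lambda_1=\lambda(\theta)$. The decreasing function $F(x)=z^s(1+x)^{1-s}$ has a unique positive fixed point $\xi_0$. Rearranging $F(\xi_0)=\xi_0$ shows that $p_0=\xi_0/(1+2\xi_0)$ is the unique solution in $(0,\frac12)$ of
\begin{equation}\label{E:p0}
\frac{p_0}{1-2p_0}=z\Bigl(\frac{p_0}{1-p_0}\Bigr)^\theta.
\end{equation}
Our first lemma decides when the maximum of $R_z$ is attained on the diagonal.

\begin{lemma}\label{L:maximiser}
The function $R_z$ has a unique maximiser $(p,q)$ with $p \geq q$. It has the following properties.
\begin{itemize}
\item[\textup{(i)}] The three terms of $R_z(p,q)$ are positive and equal $(1-p-q)\lambda_z$, $p\lambda_z$ and $q\lambda_z$, in order.
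\item[\textup{(ii)}] The numbers $\xi=p/(1-p-q)$ and $\eta=q/(1-p-q)$ satisfy $\xi=F(\eta)$ and $\eta=F(\xi)$.
\item[\textup{(iii)}] We have $p=q$ if and only if $\theta \leq 1-p_0$, and in that case $p=p_0$.
\end{itemize}
\end{lemma}

\begin{proof}
For fixed $q<1$, the function $R_z$ has the form $a(1-p)^\theta+bp^\theta$ with $a,b>0$, and so is maximised only in the open interval $0<p<1$. Since $R_z$ is symmetric and $R_z(1,1)=0$, every maximiser lies in $(0,1)^2$. Setting the partial derivatives equal to zero gives (i). Dividing the second term by the first gives $\xi=z(\xi/(1+\eta))^\theta$, that is, $\xi=F(\eta)$. By symmetry (ii) holds.

Thus $\xi$ and $\eta$ are fixed points of $G=F \circ F$. We have
\[G'(x)=(s-1)^2z^{2s}\psi(x)^{-s}, \qquad\text{where}\qquad \psi(x)=1+x+z^s(1+x)^{2-s}.\]
The function $\psi$ is strictly increasing if $s \leq 2$ and strictly convex if $s>2$. So $G'=1$ at no more than two points, and if there are two then $G'>1$ between them. By Rolle's theorem $G$ has at most three fixed points, and hence there is at most one solution of (ii) with $\xi>\eta$. If there is one, then $\eta<\xi_0<\xi$ and Rolle's theorem gives
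\[1<G'(\xi_0)=\Bigl(\frac{\theta p_0}{(1-\theta)(1-p_0)}\Bigr)^2,\]
which is equivalent to $\theta>1-p_0$. So for $\theta \leq 1-p_0$ the only maximiser is $(p_0,p_0)$.

It remains to show that $(p_0,p_0)$ is not a maximiser when $\theta>1-p_0$. Put $x=p_0/(1-p_0)$. Along the curve $p/(1-p)=xe^u$, $q/(1-q)=xe^{-u}$ we have
\[\ln R_z=\ln(1+2\xi_0\cosh\theta u)-\theta\ln(1+xe^u)-\theta\ln(1+xe^{-u}).\]
The second derivative at $u=0$ is $2\theta p_0(\theta-1+p_0)$, which is positive.
\end{proof}

The function $\ln(1-2a)+h(a)$ is strictly concave on $[0,\frac12)$, vanishes at $0$, is positive near $0$ and tends to $-\infty$. So it has a unique positive root, which is $p_*$. It follows that, for $0<a<\frac12$,
\begin{equation}\label{E:threshold}
\frac{1-2a}{a} \leq \Bigl(\frac{1-a}{a}\Bigr)^{1-a} \quad\text{if and only if}\quad a \geq p_*,
\end{equation}
with equality only at $a=p_*$. In particular, when $z=1$ the condition in Lemma~\ref{L:maximiser}(iii) is equivalent to $p_0 \geq p_*$.

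We now pass from one coordinate to $n$ coordinates by the usual induction.

\begin{lemma}\label{L:tensor}
For all nonnegative functions $f$ and $g$ on $2^{[n]}$,
\[\sum_{A \cap B=\emptyset}z^{|A|+|B|}f(A)g(B) \leq \lambda_z^n\|f\|_r\|g\|_r.\]
\end{lemma}

\begin{proof}
This is trivial for $n=0$. Let $n \geq 1$ and assume $\|f\|_r=\|g\|_r=1$. Put $a=\sum_{A \ni n}f(A)^r$ and $b=\sum_{B \ni n}g(B)^r$. Split the sum according to whether $n$ lies in neither set, in $A$, or in $B$. By induction, the three parts total at most $\lambda_z^{n-1}R_z(a,b) \leq \lambda_z^n$.
\end{proof}

A suitable choice of $z$ turns this into a hypercontractive inequality for random disjoint sets.

\begin{lemma}\label{L:hyper}
Let $0<p<\frac12$ and $\theta=1-p$. Independently place each element of $[n]$ in $X$ with probability $p$, in $Y$ with probability $p$, and in neither otherwise. Then for nonnegative $f$ and $g$,
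\[\E[f(X)g(Y)] \leq \bigl(\E f(X)^r\bigr)^\theta\bigl(\E g(Y)^r\bigr)^\theta.\]
\end{lemma}

\begin{proof}
Choose $z$ so that \eqref{E:p0} holds with $p_0=p$. By Lemma~\ref{L:maximiser}, $(p,p)$ maximises $R_z$ and
\[\PP(X=A,Y=B)=\lambda_z^{-n}z^{|A|+|B|}\,\PP(X=A)^\theta\,\PP(Y=B)^\theta\]
for disjoint $A$ and $B$. Apply Lemma~\ref{L:tensor} to $f(A)\PP(X=A)^\theta$ and $g(B)\PP(Y=B)^\theta$.
\end{proof}

Finally we collect some estimates for $z=1$. They are what makes Theorem~\ref{T:order} uniform in $\theta$.

\begin{lemma}\label{L:estimates}
Let $(p,q)$ be the optimal pair for $\theta$ and let $\lambda=\lambda(\theta)$.
\begin{itemize}
\item[\textup{(i)}] $2^{1/s}\exp(8^{-s}) \leq \lambda \leq 3^{1/s}$.
\item[\textup{(ii)}] $H(a,b)-\theta(h(a)+h(b)) \leq \ln R_1(a,b)$ for $a,b>0$ with $a+b<1$, with equality at $(p,q)$.
\item[\textup{(iii)}] $\frac1{10} \leq p \leq \frac12$ and $2^{-s-1} \leq q \leq \frac13 \leq 1-p-q$.
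\item[\textup{(iv)}] The pair $(p,q)$ is continuous in $\theta$. As $\theta \rightarrow 0$ we have $p,q \rightarrow \frac13$ and $\lambda \rightarrow 3$. As $\theta \rightarrow 1$ we have $q \rightarrow 0$ and $h(p)+h(q) \rightarrow \ln 2$.
\end{itemize}
\end{lemma}

\begin{proof}
The upper bound in (i) follows from H\"older's inequality. For the lower bound, note that $R_1(\frac12,\frac{1}{2^s+1})=(2(1+2^{-s}))^{1/s}$ and $\frac1s\ln(1+2^{-s}) \geq \frac{1}{2s}2^{-s} \geq 8^{-s}$.

For (ii), let $(\pi_0,\pi_1,\pi_2)=(1-a-b,a,b)$ and $(t_0,t_1,t_2)=((1-a)(1-b),a(1-b),(1-a)b)$. Then $\sum\pi_l\ln t_l=-h(a)-h(b)$, so the left side is $\sum\pi_l\ln(t_l^\theta/\pi_l)$. Jensen's inequality gives the bound, and Lemma~\ref{L:maximiser}(i) gives equality at $(p,q)$.

By Lemma~\ref{L:maximiser}(ii) we have $2^{1-s} \leq \eta \leq \xi \leq 1$. Since $(1-p-q,p,q)$ is proportional to $(1,\xi,\eta)$, this gives all of (iii) except the first inequality, and also the limits as $\theta \rightarrow 0$. By (i), (ii) and $H(p,q) \leq h(p)+h(q)$, we have $h(p)+h(q) \geq \ln 2$. So $h(p) \geq \frac12\ln 2>h(\frac1{10})$ and $p \geq \frac1{10}$. Hence $q \leq \eta=(1+\xi)^{1-s} \leq 1.1^{1-s}$, which gives the limits as $\theta \rightarrow 1$. Continuity follows from the uniqueness of the maximiser on the compact set $\{0 \leq q \leq p \leq 1\}$.
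\end{proof}

\section{Level sets}\label{S:level}

Lemma~\ref{L:tensor} gives $D(\A,\B) \leq \lambda(\theta)^n(|\A||\B|)^\theta$. The aim of this section is to gain a further factor $(1+\theta^2n)^{\theta-1}$. Fix $\theta$, write $\lambda=\lambda(\theta)$, and define
\[Tf(B)=\sum_{A:\,A \cap B=\emptyset}f(A).\]
If $f$ is nonnegative then $Tf$ is decreasing, and $\|Tf\|_s \leq \lambda^n\|f\|_r$ by Lemma~\ref{L:tensor} and duality. We will show that the mass of $(Tf)^s$ is spread over many scales, so that $Tf$ cannot resemble an indicator function.

Suppose $f$ is nonnegative and not identically zero, and let $g=Tf$. For each $B$ with $g(B)>0$, let $X_B$ be the random set that equals $A$ with probability $f(A)/g(B)$ for each $A$ disjoint from $B$. Writing $B+i$ for $B \cup \{i\}$, we put
\[\rho_i=\rho_i(B)=\frac{g(B+i)}{g(B)}=\PP(i \notin X_B) \qquad\text{for } i \notin B.\]
The following lemma is the key to the upper bound. It is analogous to the fact that a monotone Boolean function has total influence $O(\sqrt n)$ \cite[Chapter 2]{ODo}, but the measure here need not be a product measure.

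\begin{lemma}\label{L:flux}
With $g$ as above, for every $t>0$ we have
\[\sum_{\substack{B \subseteq [n],\ i \notin B\\ g(B+i) \leq t<g(B)}}g(B+i)^s \leq \sqrt n\,\|g\|_s^s.\]
\end{lemma}

\begin{proof}
Let $\nu(B)=g(B)^s/\|g\|_s^s$, and let $\E$ denote expectation for $B$ chosen according to $\nu$. For $g(B)>0$ put $u(B)=\sum_{i \notin B}\rho_i^s$, and for $i,j \notin B$ (possibly equal) put
\[\rho_{ij}=\frac{g(B \cup \{i,j\})}{g(B)}=\PP(i \notin X_B \text{ and } j \notin X_B).\]
By convexity,
\[\rho_{ij}^s \geq (\rho_i\rho_j)^s+s\rho_i^{s-1}\rho_j^{s-1}(\rho_{ij}-\rho_i\rho_j).\]
The matrix $(\rho_{ij}-\rho_i\rho_j)$ is a covariance matrix and so is positive semidefinite. Summing over $i$ and $j$ therefore gives $u(B)^2 \leq \sum_{i,j \notin B}\rho_{ij}^s$.

Since $\nu(B)\rho_i^s=\nu(B+i)$ and $\nu(B)\rho_{ij}^s=\nu(B \cup \{i,j\})$, double counting shows that
\[\E u(B)=\E|B|,\qquad \E\bigl[|B|u(B)\bigr]=\E\bigl[|B|(|B|-1)\bigr],\qquad \E\sum_{i,j \notin B}\rho_{ij}^s=\E|B|^2.\]
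Hence $u(B)-|B|$ has mean zero and
\[\E\bigl(u(B)-|B|\bigr)^2 \leq 2\E|B|^2-2\E\bigl[|B|(|B|-1)\bigr]=2\E|B| \leq 2n.\]

The family $\mathcal{D}=\{B:g(B)>t\}$ is a down-set. In $\sum_{B \in \mathcal{D}}\nu(B)u(B)=\sum_{B \in \mathcal{D}}\sum_{i \notin B}\nu(B+i)$, the terms with $B+i \in \mathcal{D}$ therefore total $\sum_{B \in \mathcal{D}}|B|\nu(B)$. The remaining terms total
\[\sum_{B \in \mathcal{D}}\nu(B)\bigl(u(B)-|B|\bigr) \leq \tfrac12\,\E\bigl|u(B)-|B|\bigr| \leq \sqrt n,\]
which is the required inequality.
\end{proof}

To use Lemma~\ref{L:flux}, we need $g$ to fall appreciably along many of the edges going up from $B$. An entropy argument shows that this can fail only where $g$ is negligible.

\begin{lemma}\label{L:oneSide}
Let $f$ be nonnegative and decreasing, and let $\epsilon=(\theta^2n)^{-1/(2s)}$. For every family $\B$,
\[D(f,\B) \leq 2^{12}\,|\B|^\theta\bigl(\epsilon\|Tf\|_s+\epsilon^2\lambda^n\|f\|_r\bigr).\]
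\end{lemma}

\begin{proof}
We may assume that $\|f\|_r=1$ and that $\B$ is nonempty. Let $g=Tf$, so that $D(f,\B)=\sum_{B \in \B}g(B)$. Put $\gamma=8^{-s}$, and call $B$ \emph{heavy} if $g(B)>e^{\gamma n/2}$. By Lemma~\ref{L:estimates}(i), the members of $\B$ that are not heavy contribute at most
\[|\B|e^{\gamma n/2} \leq |\B|^\theta2^{n/s}e^{\gamma n/2} \leq |\B|^\theta\lambda^ne^{-\gamma n/2} \leq 16\,\epsilon^2|\B|^\theta\lambda^n,\]
where the last step uses $e^{-x} \leq x^{-1/s}$ for $x>0$.

Let $B$ be heavy. Since $f \leq 1$, the entropy of $X_B$ is at least $\ln g(B)$. Subadditivity of entropy, the bound $h(x) \leq 2\sqrt{1-x}$ and the Cauchy--Schwarz inequality give
\[\frac{\gamma n}{2} \leq \sum_{i \notin B}h(\rho_i) \leq 2\Bigl(n\sum_{i \notin B}(1-\rho_i)\Bigr)^{1/2}.\]
Also $\rho_i \geq \frac12$, because $f$ is decreasing. Therefore
\begin{equation}\label{E:heavy}
\sum_{i \notin B}\rho_i^s(1-\rho_i) \geq 2^{-s}\,\frac{\gamma^2n}{16} \geq 2^{-11s}n.
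\end{equation}

Let $t_0=2^{11}\epsilon\|g\|_s|\B|^{-1/s}$. Multiply the inequality of Lemma~\ref{L:flux} by $\max(t,t_0)^{-s}$ and integrate over $t>0$. The right side becomes $\sqrt n\,\|g\|_s^s\,t_0^{1-s}/\theta$. If $g(B)>t_0$, then the pair $(B,i)$ appears on the left for an interval of $t$ of length $(1-\rho_i)g(B)$, on which the weight is at least $g(B)^{-s}$. So it contributes at least $g(B)\rho_i^s(1-\rho_i)$. By \eqref{E:heavy},
\[\sum_{B \text{ heavy},\ g(B)>t_0}g(B) \leq \frac{2^{11s}}{\theta\sqrt n}\|g\|_s^s\,t_0^{1-s}=2^{11}\epsilon\|g\|_s|\B|^\theta.\]
Finally, the members of $\B$ with $g(B) \leq t_0$ contribute at most $t_0|\B|=2^{11}\epsilon\|g\|_s|\B|^\theta$.
\end{proof}

Applying Lemma~\ref{L:oneSide} once for each family completes the work of this section.

\begin{lemma}\label{L:upper}
For all $\theta \in (0,1)$ and all families $\A$ and $\B$ of subsets of $[n]$,
\[D(\A,\B) \lesssim (1+\theta^2n)^{\theta-1}\lambda(\theta)^n\bigl(|\A||\B|\bigr)^\theta.\]
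\end{lemma}

\begin{proof}
If $\theta^2n \leq 1$ this follows from Lemma~\ref{L:tensor}, so assume that $\epsilon<1$. Replacing a member of $\A$ by a subset of it that is not in $\A$ cannot decrease $D(\A,\B)$. So we may assume that $\A$ is a nonempty down-set. Let $g=T\A$ and $\phi=(g/\|g\|_s)^{s-1}$. Then $\phi$ is decreasing, $\|\phi\|_r=1$ and $\|g\|_s=\sum_B\phi(B)g(B)=D(\phi,\A)$. Since $\|T\phi\|_s \leq \lambda^n$, Lemma~\ref{L:oneSide} gives $\|g\|_s \lesssim \epsilon\lambda^n|\A|^\theta$. A second application gives
\[D(\A,\B) \lesssim |\B|^\theta\bigl(\epsilon\|g\|_s+\epsilon^2\lambda^n|\A|^\theta\bigr) \lesssim \epsilon^2\lambda^n\bigl(|\A||\B|\bigr)^\theta,\]
and $\epsilon^2 \leq 2(1+\theta^2n)^{\theta-1}$.
\end{proof}

\section{Proof of Theorem~\ref{T:order} and Corollary~\ref{C:exponent}}\label{S:orderProof}

For the lower bound it is convenient to allow fractional families. For real $m>0$, let $D^*(n,m)$ be the maximum of $D(f,g)$ over functions $f,g:2^{[n]} \rightarrow [0,1]$ with $\|f\|_1,\|g\|_1 \leq m$. Then $D^*(n,m)$ is nondecreasing in $m$ and, by scaling, $D^*(n,m)/m^2$ is nonincreasing. In particular $D^*$ is continuous in $m$. If $m$ is an integer then the maximum is attained by indicator functions, since $D$ is bilinear and the constraints define a polytope with integral vertices.

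Suppose that $n=2N$ is even. For $\theta \in (0,1)$ with optimal pair $(p,q)$, put
\[S=N\bigl(h(p)+h(q)\bigr) \qquad\text{and}\qquad m(\theta)=\frac{e^S}{\sqrt{1+\theta^2n}}.\]
We first match Lemma~\ref{L:upper} when the families have size $m(\theta)$.

\begin{lemma}\label{L:construction}
If $qN \geq 100$, then $D^*(n,m(\theta)) \gtrsim (1+\theta^2n)^{\theta-1}\lambda(\theta)^nm(\theta)^{2\theta}$.
\end{lemma}

\begin{proof}
Split $[n]$ into sets $P$ and $Q$ of size $N$, and form random disjoint sets $X$ and $Y$ by placing the elements independently. An element of $P$ goes in $X$ with probability $p$ and in $Y$ with probability $q$. For an element of $Q$ these probabilities are interchanged. By Lemma~\ref{L:maximiser}(i),
\begin{equation}\label{E:factor}
\PP(X=A,Y=B)=\lambda(\theta)^{-n}\,\PP(X=A)^\theta\,\PP(Y=B)^\theta
\end{equation}
for disjoint $A$ and $B$. Define the \emph{type} of a possible value $A$ of $X$ to be $(|A \cap P|,|A \cap Q|)$, and the type of a possible value $B$ of $Y$ to be $(|B \cap Q|,|B \cap P|)$. In both cases a set of type $(i,j)$ has probability $e^{-S-\ell(i,j)}$, where
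\[\ell(i,j)=w_p(i-pN)+w_q(j-qN),\qquad w_p=\ln\frac{1-p}{p},\qquad w_q=\ln\frac{1-q}{q}.\]
By Lemma~\ref{L:estimates}(iii), $0 \leq w_p \leq w_q$ and $0<w_q \leq 2s$.

Let $v=\sqrt{qN}$ and $L=\min(1/\theta,v)$, so that $L \geq 1$. Let $Z$ be the set of integer pairs $(i,j)$ with
\[|i-pN| \leq v \qquad\text{and}\qquad -(L-1)w_q \leq \ell(i,j) \leq w_q.\]
For each admissible $i$, the second condition confines $j$ to an interval of length $L$, so $|Z| \asymp vL$. Each $(i,j) \in Z$ satisfies
\begin{equation}\label{E:window}
|j-qN| \leq 2v \qquad\text{and}\qquad -2/\theta \leq \ell(i,j) \leq 2s.
\end{equation}
We also have $L/\sqrt N \asymp (1+\theta^2n)^{-1/2}$. Indeed, if $\theta \leq \frac12$ then $q \geq \frac18$ and $v \asymp \sqrt N$, while if $\theta>\frac12$ then $1 \leq L \leq 2$.

We now estimate the probabilities of these types. Consider a multinomial distribution with $N$ trials and at most three outcomes, whose mean counts $x_l$ are all at least $v^2 \geq 100$. By Stirling's formula, any vector of counts $y_l$ with $|y_l-x_l| \leq 3v$ has probability
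\[\asymp \Bigl(N\Big/\prod y_l\Bigr)^{1/2}\exp\Bigl(-\sum y_l\ln\frac{y_l}{x_l}\Bigr) \asymp \Bigl(N\Big/\prod x_l\Bigr)^{1/2},\]
because $0 \leq \sum y_l\ln(y_l/x_l) \leq \sum(y_l-x_l)^2/x_l \leq 27$. Apply this in $P$ and in $Q$, using Lemma~\ref{L:estimates}(iii). We find that $X$ has any given type in $Z$ with probability $\asymp 1/(v\sqrt N)$, and that $(X,Y)$ has any given pair of types in $Z \times Z$ with probability $\asymp 1/(v^2N)$. Thus
\[\PP(X \text{ has type in } Z) \asymp (1+\theta^2n)^{-1/2},\qquad \PP(X \text{ and } Y \text{ have types in } Z) \asymp (1+\theta^2n)^{-1}.\]

Let $f(A)=\min(1,e^{-\ell(i,j)})$ if $A$ has type $(i,j) \in Z$, and let $f(A)=0$ otherwise. Define $g$ in the same way using the types for $Y$. Then
\[\|g\|_1=\|f\|_1 \leq e^S\,\PP(X \text{ has type in } Z) \lesssim m(\theta).\]
If $A$ has type $(i,j) \in Z$ then, writing $\ell=\ell(i,j)$ and using \eqref{E:window},
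\[f(A)\,\PP(X=A)^{-\theta}=e^{\theta S}\min\bigl(e^{\theta\ell},e^{-\ell/s}\bigr) \geq e^{\theta S-2},\]
and similarly for $g$. So \eqref{E:factor} gives
\[D(f,g) \gtrsim \lambda(\theta)^ne^{2\theta S}(1+\theta^2n)^{-1}=(1+\theta^2n)^{\theta-1}\lambda(\theta)^nm(\theta)^{2\theta}.\]
Multiplying $f$ and $g$ by a small absolute constant completes the proof.
\end{proof}

\begin{proof}[\textbf{\textup{Proof of Theorem~\ref{T:order}}}]
We have $d(\F) \leq D(\F,\F)$ and $c(\F) \leq D(\F,\{[n] \setminus A:A \in \F\})$, so the upper bounds follow from Lemma~\ref{L:upper}.

For the lower bounds, first note that $\Psi(n,m) \leq \min(3^n,m^2)$, by Lemma~\ref{L:estimates}(i) with $\theta \rightarrow 0$ and $\theta \rightarrow 1$. We claim that
\begin{equation}\label{E:fractional}
D^*(n,m) \gtrsim \Psi(n,m) \qquad\text{for all } m>0 \text{ and all even } n=2N>600.
\end{equation}
By Lemma~\ref{L:estimates}(iv) there is a least $\theta_1 \in (0,1)$ at which $qN=100$, and Lemma~\ref{L:construction} applies for all $\theta \in (0,\theta_1]$. The function $m(\theta)$ is continuous and tends to $m_0=e^{h(1/3)n}$ as $\theta \rightarrow 0$. There are three cases.\smallskip

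\noindent\textbf{Case 1.} Suppose that $m(\theta_1)<m<m_0$. Then $m=m(\theta)$ for some $\theta \in (0,\theta_1)$, and Lemma~\ref{L:construction} gives \eqref{E:fractional}.\smallskip

\noindent\textbf{Case 2.} Suppose that $m \geq m_0$. Letting $\theta \rightarrow 0$ in Lemma~\ref{L:construction} gives $D^*(n,m) \geq D^*(n,m_0) \gtrsim 3^n$.\smallskip

\noindent\textbf{Case 3.} Suppose that $m \leq m(\theta_1)$. Take $\theta=\theta_1$. By Lemma~\ref{L:estimates} we have $\lambda(\theta) \geq 2^{1/s} \geq e^{h(p)/s}$ and $h(q) \leq q\ln(e/q) \leq 3sq$. So Lemma~\ref{L:construction} gives
\[\frac{D^*(n,m)}{m^2} \geq \frac{D^*(n,m(\theta))}{m(\theta)^2} \gtrsim \lambda(\theta)^ne^{-2S/s} \geq e^{-nh(q)/s} \geq e^{-3qn}=e^{-600}.\]
This proves \eqref{E:fractional}.\smallskip

Now let $n$ and $m$ be as in the theorem. If $n \leq 602$, then $c(n,m),d(n,m) \geq 1 \gtrsim \Psi(n,m)$. Otherwise let $n'$ be the even member of $\{n-2,n-1\}$ and let $m'=\lfloor m/2\rfloor$. Then $\Psi(n,m) \leq 81\Psi(n',m')$. By \eqref{E:fractional} there are families $\A$ and $\B$ of at most $m'$ subsets of $[n']$ with $D(\A,\B) \gtrsim \Psi(n,m)$. The family $\A \cup \{[n] \setminus B:B \in \B\}$ has at least $D(\A,\B)$ comparable pairs, and $\A \cup \{B \cup \{n\}:B \in \B\}$ has at least $D(\A,\B)$ disjoint pairs. Each can be extended to a family of exactly $m$ sets.
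\end{proof}

The corollary follows by locating the infimum in the definition of $\Psi$.

\begin{proof}[\textbf{\textup{Proof of Corollary~\ref{C:exponent}}}]
A suitable $\theta$ exists by Lemma~\ref{L:estimates}(iv). Let $(p,q)$ be its optimal pair, let $(t_0,t_1,t_2)=((1-p)(1-q),p(1-q),(1-p)q)$, and put
\[\chi(u)=\ln(t_0^u+t_1^u+t_2^u)+2u\alpha\ln 2.\]
Lemma~\ref{L:maximiser}(i) gives $\chi'(\theta)=-h(p)-h(q)+2\alpha\ln 2=0$, and Lemma~\ref{L:estimates}(ii) gives $\chi(\theta)=H(p,q)$. Since $t_2<t_0$, there is a $\delta>0$ such that $\chi'' \geq 2\delta$ on $[0,1]$. Hence
\[\ln\lambda(u)+2u\alpha\ln 2 \geq \chi(u) \geq H(p,q)+\delta(u-\theta)^2\]
for all $u \in (0,1)$, with equality throughout at $u=\theta$. So $\theta$ is the only minimiser of the left side, which proves uniqueness. Taking $u=\theta$ shows that $\Psi(n,m)=O(n^{\theta-1}e^{H(p,q)n})$. In the other direction, $(1+u^2n)^{u-1} \geq \frac12n^{u-1}$, so
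\[\Psi(n,m) \gtrsim n^{\theta-1}e^{H(p,q)n}\inf_u\exp\bigl(\delta n(u-\theta)^2+(u-\theta)\ln n\bigr).\]
The infimum is at least $\exp(-(\ln n)^2/(4\delta n))=1-o(1)$. The estimate now follows from Theorem~\ref{T:order}.

If $p=q$, then $p \geq p_*$ by Lemma~\ref{L:maximiser}(iii) and \eqref{E:threshold}, and so $\alpha \geq \alpha_*$. Conversely, if $\alpha \geq \alpha_*$, choose $a \in [p_*,\frac13)$ with $h(a)=\alpha\ln 2$ and define $\theta' \in (0,1)$ by $(1-2a)/a=((1-a)/a)^{\theta'}$. The same two facts show that $(a,a)$ is the optimal pair for $\theta'$, and uniqueness gives $\theta'=\theta$.
\end{proof}

\section{Proof of Theorem~\ref{T:exact}}\label{S:exactProof}

To prove part (i), we will show that an optimal family is close to $\HH_k$, and then that any small change to $\HH_k$ loses comparable pairs. Both steps use a version of Lemma~\ref{L:hyper} for sets of prescribed sizes. We obtain it by passing to random subsets, a device that has been used for Kneser graphs in \cite{FriReg,Man}.

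\begin{lemma}\label{L:ordering}
Fix $0<p_1<p_2<\frac12$ and let $\beta=1-p_2$. Take a uniformly random ordering of $[n]$, and let $K \leq p_1n$. If $f$ is a nonnegative function of its first $K$ terms and $g$ is a nonnegative function of its last $K$ terms, then
\[\E[fg] \leq (1+o(1))\bigl(\E f^{1/\beta}\,\E g^{1/\beta}\bigr)^\beta,\]
where the $o(1)$ term depends only on $n$, $p_1$ and $p_2$.
\end{lemma}

\begin{proof}
Let $X$ and $Y$ be as in Lemma~\ref{L:hyper} with $p=p_2$. If $|A| \geq K$, let $\tilde f(A)$ be the average of $f$ over all sequences of $K$ distinct elements of $A$, and otherwise let $\tilde f(A)=0$. Define $\tilde g$ similarly. By symmetry,
\[\E[\tilde f(X)\tilde g(Y)]=\PP(|X| \geq K \text{ and } |Y| \geq K)\,\E[fg],\]
and the probability here is $1-o(1)$. Jensen's inequality gives $\E\tilde f(X)^{1/\beta} \leq \E f^{1/\beta}$, and likewise for $g$. Now apply Lemma~\ref{L:hyper}.
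\end{proof}

We fix some notation for the next three lemmas. Let $n \rightarrow \infty$ along a sequence, with $k/n \rightarrow p$ for some $p \in (p_*,\frac13]$. Put
\[\rho=\frac{1-p}{p} \geq 2,\qquad \sigma=\frac{1-2p}{p} \geq 1,\qquad \tau=1-\frac1\sigma.\]
By \eqref{E:threshold} we have $\sigma<\rho^{1-p}$. So we can fix $p<p_1<p_2<\frac12$ and $\kappa<1$ such that
\begin{equation}\label{E:slack}
\sigma<\kappa\rho_1^\beta, \qquad\text{where}\qquad \rho_1=\frac{1-p_1}{p_1}<\rho \quad\text{and}\quad \beta=1-p_2>\frac12.
\end{equation}

Let $\K=\{A \subseteq [n]:|A| \leq k\}$. Let $M_{i,j}$ be the number of ordered pairs of disjoint subsets of $[n]$ of sizes $i$ and $j$. Let $\Delta_i=\sum_{j \leq k}\binom{n-i}{j}$ be the number of members of $\K$ disjoint from a given $i$-set, and note that $\Delta_i$ is nonincreasing in $i$. Put $M=M_{k,k}$ and $W=\binom nk\Delta_k$, so that $M \leq W$. For fixed integers $i$ and $j$,
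\begin{equation}\label{E:limits}
\frac{\binom{n}{k+i}}{\binom nk} \rightarrow \rho^i,\qquad \frac{M_{k+i,k+j}}{M} \rightarrow \sigma^{i+j},\qquad \frac{\Delta_{k+i}}{\Delta_k} \rightarrow \Bigl(\frac\sigma\rho\Bigr)^i,\qquad \frac MW \rightarrow \tau.
\end{equation}
The first two limits are immediate. For the third, $1-\Delta_{l+1}/\Delta_l$ is the expected proportion of $[n-l]$ covered by a random subset of size at most $k$. When $l=k+O(1)$ this tends to $p/(1-p)=1-\sigma/\rho$, because $p/(1-p) \leq \frac12$. For the fourth, $W/M=\sum_{i \geq 0}\binom{n-k}{k-i}/\binom{n-k}{k}$ and the $i$th term tends to $\sigma^{-i}$. The terms are dominated by a convergent geometric series if $\sigma>1$, and the sum tends to infinity if $\sigma=1$.

For each $n$ let $\A$ and $\B$ be families with $|\A|+|\B|=2|\K|$ such that $\A \cap \K$ and $\B \cap \K$ are down-sets. We measure their distance from $\K$ by
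\[t=|\A \setminus \K|+|\B \setminus \K|=|\K \setminus \A|+|\K \setminus \B| \qquad\text{and}\qquad \mu=t\Big/\binom nk.\]
Since $\rho \geq 2$, we have $\mu \leq 5$ for large $n$. For any family $\F$, write $\F_i$ for its subfamily of $i$-sets, and call $|\F_i|/\binom ni$ the \emph{density} of $\F_i$. By Lemma~\ref{L:ordering}, for large $n$, if $i,j \leq p_1n$ and $\F_i$ and $\F'_j$ have densities $a$ and $b$, then
\begin{equation}\label{E:layers}
D(\F_i,\F'_j) \leq 2M_{i,j}(ab)^\beta.
\end{equation}

We begin with the pairs in which both sets lie outside $\K$.

\begin{lemma}\label{L:tail}
For large $n$ and all $i,j>k$, we have $D(\A_i,\B_j) \leq 2M\mu^{2\beta}\kappa^{i+j-2k}$.
\end{lemma}

\begin{proof}
Suppose first that $i,j \leq p_1n$. Comparing consecutive terms shows that $\binom ni \geq \binom nk\rho_1^{i-k}$ and $M_{i,j} \leq M(\frac{n-2k}{k})^{i+j-2k}$. So $\A_i$ and $\B_j$ have densities at most $\mu\rho_1^{k-i}$ and $\mu\rho_1^{k-j}$. Since $\frac{n-2k}{k} \rightarrow \sigma$, the result follows from \eqref{E:slack} and \eqref{E:layers}.

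Otherwise $i+j-2k=\Omega(n)$. Let $X$ and $Y$ be as in Lemma~\ref{L:hyper}. Each disjoint pair of sizes $i$ and $j$ has probability
\[p^{2k}(1-2p)^{n-2k}\sigma^{2k-i-j}=e^{o(n)}M^{-1}\sigma^{2k-i-j}.\]
Also $\PP(X \in \A_i) \leq tp^k(1-p)^{n-k}\rho^{k-i} \leq \mu\rho^{k-i}$, and similarly for $\B_j$. As $\beta<1-p$, Lemma~\ref{L:hyper} gives $D(\A_i,\B_j) \leq e^{o(n)}M\mu^{2\beta}(\sigma/\rho^\beta)^{i+j-2k}$. This suffices because $\sigma/\rho^\beta<\kappa$.
\end{proof}

Next we show that a nearly optimal pair of families must be close to $(\K,\K)$.

\begin{lemma}\label{L:global}
If $D(\A,\B) \geq D(\K,\K)-o(W)$, then $\mu \rightarrow 0$.
\end{lemma}

\begin{proof}
Suppose instead that $\mu \geq \mu_0>0$ along a subsequence. Let $L$ be a large fixed integer. Form $\A'$ from $\A$ by adding all sets of size less than $k-L$ and deleting all sets of size greater than $k+L$, and form $\B'$ similarly. The disjoint pairs lost in which one set is in $\K$ number at most $\Delta_{k+L}t$, and the others are bounded by Lemma~\ref{L:tail}. So, by \eqref{E:limits},
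\begin{equation}\label{E:truncate}
D(\A,\B) \leq D(\A',\B')+(\delta_L+o(1))W,
\end{equation}
where $\delta_L$ is independent of $n$ and tends to $0$ as $L \rightarrow \infty$.

Take a uniformly random ordering of $[n]$. For $|i| \leq L$, let $u_i$ be the value of the function $\A'-\K$ at the set of its first $k+i$ terms, and let $v_i$ be the value of $\B'-\K$ at the set of its last $k+i$ terms. Thus $u_i,v_i \in \{0,1\}$ for $i>0$ and $u_i,v_i \in \{-1,0\}$ for $i \leq 0$. Put $U=\sum_{|i| \leq L}\sigma^iu_i$ and $V=\sum_{|i| \leq L}\sigma^iv_i$. By \eqref{E:limits},
\[D(\A'-\K,\K)=W(\E U+o(1)),\qquad D(\A'-\K,\B'-\K)=M(\E[UV]+o(1)),\]
and $D(\K,\B'-\K)=W(\E V+o(1))$. Therefore
\begin{equation}\label{E:expand}
D(\A',\B')-D(\K,\K)=W\bigl(\E[U+V+\tau UV]+o(1)\bigr).
\end{equation}

Let $\omega=\sigma^{1/\beta}$, so that $\sigma \leq \omega<\rho$ by \eqref{E:slack}, and put $\Sigma=\sum_{|i| \leq L}\omega^i\,\E[u_i+v_i]$. Counting the sets outside $\K$ and the sets missing from $\K$ gives
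\[\sum_{0<i \leq L}\rho^i\,\E[u_i+v_i] \leq \mu+o(1),\qquad \sum_{-L \leq i \leq 0}\rho^i\,\E[u_i+v_i] \leq -\mu+2\rho^{-L}+o(1).\]
We have $\omega^i \leq (\omega/\rho)\rho^i$ for $i>0$ and $\omega^i \geq \rho^i$ for $i \leq 0$. So, if $L$ and then $n$ are large enough,
\[\Sigma \leq -\gamma, \qquad\text{where}\qquad \gamma=\tfrac12(1-\omega/\rho)\mu_0.\]
We claim that $\E[U+V+\tau UV] \leq -\gamma/2+o(1)$. Since $\gamma$ does not depend on $L$, this together with \eqref{E:truncate} and \eqref{E:expand} contradicts our hypothesis.\smallskip

\noindent\textbf{Case 1.} Suppose that $\sigma=1$. Then $\tau=0$ and $\omega=1$, so the expectation equals $\Sigma$.\smallskip

\noindent\textbf{Case 2.} Suppose that $\sigma>1$. Let $I$ consist of all integers less than $-L$, together with those $i \in [-L,L]$ for which the first $k+i$ terms form a member of $\A'$. Then
\[1+\tau U=\sum_{i \in I}(\sigma^i-\sigma^{i-1}) \geq 0.\]
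The terms of this sum with index less than $i$ total at most $\sigma^{i-1}$. By convexity of $x^{1/\beta}$, adding the term with index $i$ increases the $(1/\beta)$th power of the partial sum by at most $\omega^i-\omega^{i-1}$. Hence, with $\tau'=1-1/\omega \geq \tau$,
\[(1+\tau U)^{1/\beta} \leq \sum_{i \in I}(\omega^i-\omega^{i-1})=1+\tau'\sum_{|i| \leq L}\omega^iu_i.\]
The same holds for $V$. Lemma~\ref{L:ordering} with $K=k+L$ and the inequality of arithmetic and geometric means now give
\[\E[(1+\tau U)(1+\tau V)] \leq (1+o(1))\bigl(1+\tfrac12\tau'\Sigma\bigr)^{2\beta} \leq 1-\tfrac12\tau\gamma+o(1),\]
where the last step uses $0 \leq 1+\frac12\tau'\Sigma \leq 1$ and $2\beta>1$. Subtracting $1$ and dividing by $\tau$ proves the claim.
\end{proof}

When $\mu$ is small, the interaction between the changes to the two families is of lower order than the changes themselves.

\begin{lemma}\label{L:local}
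If $\mu \rightarrow 0$, then $D(\A,\B) \leq D(\K,\K)-\frac15\Delta_kt$ for large $n$.
\end{lemma}

\begin{proof}
Let $\A^+=\A \setminus \K$ and $\A^-=\K \setminus \A$, and define $\B^+$ and $\B^-$ similarly. Put
\[J=D(\A^-,\K)+D(\K,\B^-) \geq \Delta_kt.\]
Expanding by bilinearity and discarding two nonpositive terms gives
\[D(\A,\B)-D(\K,\K) \leq \Delta_{k+1}t-J+D(\A^+,\B^+)+D(\A^-,\B^-).\]
By Lemma~\ref{L:tail}, $D(\A^+,\B^+)=O(M\mu^{2\beta})=O(\mu^{2\beta-1}\Delta_kt)$.

For $i \leq k$, let $a_i$ and $b_i$ be the densities of $\A^-_i$ and $\B^-_i$. Because $\A \cap \K$ and $\B \cap \K$ are down-sets, these densities are nondecreasing in $i$, and hence are at most $\mu$. By \eqref{E:layers},
\[D(\A^-,\B^-) \leq \sum_{i,j \leq k}2M_{i,j}(a_ib_j)^\beta \leq \mu^{2\beta-1}\sum_{i,j \leq k}M_{i,j}(a_i+b_j)=\mu^{2\beta-1}J.\]
Finally $\mu^{2\beta-1} \rightarrow 0$, and $1-\Delta_{k+1}/\Delta_k \rightarrow p/(1-p)>0.24$. The result follows.
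\end{proof}

\begin{proof}[\textbf{\textup{Proof of Theorem~\ref{T:exact}}}]
\textbf{(i).} Suppose that for arbitrarily large $n$ there are a $k$ in the stated range and a family $\F \neq \HH_k$ with $|\F|=|\HH_k|$ and $c(\F) \geq c(\HH_k)$. By \cite[Theorem 1.7]{AloDasGleSud}, if $n/3+\sqrt{2n\ln 2} \leq k<n/2$ then $\HH_k$ is the only family of its size with the maximum number of comparable pairs. So we may pass to a subsequence on which $k/n \rightarrow p \in (p_*,\frac13]$. Let
\[\A=\{A \in \F:|A| \leq n/2\} \qquad\text{and}\qquad \B=\{[n] \setminus A:A \in \F,\ |A|>n/2\}.\]
Then $|\A|+|\B|=2|\K|$, and $t=|\A \setminus \K|+|\B \setminus \K|$ is positive. We have
\[c(\F)=D(\A,\B)+c(\A)+c(\B) \qquad\text{and}\qquad c(\HH_k)=D(\K,\K)+2c(\K).\]
A comparable pair in $\A$ either lies in $\K$ or has its larger member in $\A \setminus \K$. So $c(\A) \leq c(\K)+2^{n/2}|\A \setminus \K|$, and similarly for $\B$. Hence
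\begin{equation}\label{E:nearOptimal}
D(\A,\B) \geq D(\K,\K)-2^{n/2}t.
\end{equation}
Replacing a member of $\A \cap \K$ by a subset of it that is not in $\A$ preserves $t$ and \eqref{E:nearOptimal}, and the same is true for $\B$. So we may assume that $\A \cap \K$ and $\B \cap \K$ are down-sets.

Now $\Delta_k \geq \binom{n-k}{k}=\exp((1-p)h(\frac{p}{1-p})n+o(n))$, and $(1-p)h(\frac{p}{1-p}) \geq \frac23h(0.24)>\frac12\ln 2$. So $2^{n/2}=o(\Delta_k)$ and $2^{n/2}t=o(W)$. By Lemma~\ref{L:global} we have $\mu \rightarrow 0$, and then Lemma~\ref{L:local} contradicts \eqref{E:nearOptimal}.\smallskip

\noindent\textbf{(ii).} By compactness, it suffices to show that the ratio $c(\HH_k)/c(n,|\HH_k|)$ is exponentially small along any sequence with $k/n \rightarrow a \in (0,p_*)$. Let $m=|\HH_k|=e^{h(a)n+o(n)}$. The map $(A,B) \mapsto (A,B \setminus A)$ shows that $c(\K) \leq D(\K,\K)$, so
\[c(\HH_k) \leq 3D(\K,\K)=e^{H(a,a)n+o(n)}.\]
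If $h(a) \leq \frac12\ln 2$, then taking subsets and supersets of $[\lfloor n/2\rfloor]$ gives $c(n,m) \geq e^{2h(a)n+o(n)}$, and $H(a,a)<2h(a)$. Otherwise apply Corollary~\ref{C:exponent} with $\alpha=h(a)/\ln 2<\alpha_*$ to obtain $\theta$ and $(p,q)$ with $p \neq q$. Changing $m$ by a factor $e^{o(n)}$ changes $\Psi(n,m)$ by at most a factor $e^{o(n)}$, so $c(n,m)=e^{H(p,q)n+o(n)}$. By Lemmas~\ref{L:maximiser} and \ref{L:estimates}(ii),
\[H(a,a)-2\theta h(a) \leq \ln R_1(a,a)<\ln\lambda(\theta)=H(p,q)-2\theta h(a).\]
So $H(a,a)<H(p,q)$, as required.
\end{proof}

The same argument gives an exact result for disjoint pairs. If $|\F|=|\K|$, $\F \neq \K$ and $d(\F) \geq d(\K)$, then $\A=\B=\F$ satisfies \eqref{E:nearOptimal}. So for $(p_*+\varepsilon)n \leq k \leq n/3$ and large $n$, the Hamming ball $\K$ is the unique family of its size with the most disjoint pairs.

\section{Conclusion}\label{S:conc}

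The vertex problem on $\Gamma_n$ has a nested sequence of solutions \cite{GowHorMam}, but the edge problem does not. For large even $n$ and $m=2^{n/2+1}-1$, every optimal family contains a set of size $n/2$ \cite[Corollary 1.5]{AloDasGleSud}, whereas the larger optimal families $\HH_k$ contain none. An exact formula for every $m$ may therefore be hard to find, and we have not obtained one.

Three questions seem more approachable. The first is to find an asymptotic formula for $c(n,m)$ when $\frac12<\alpha<\alpha_*$, and to decide whether every nearly optimal family is governed by a partition of the ground set into two nearly equal parts, as in Lemma~\ref{L:construction}. The second is to locate the transition in Theorem~\ref{T:exact} more precisely than $k=p_*n+o(n)$. The third is to determine the values of $k$ for which every optimal family with $|\HH_{k-1}|<m<|\HH_k|$ lies between $\HH_{k-1}$ and $\HH_k$. By \cite[Theorem 1.7]{AloDasGleSud} this holds for $k \geq n/3+\sqrt{2n\ln 2}$, and by Theorem~\ref{T:exact}(ii) it fails for $\varepsilon n \leq k \leq (p_*-\varepsilon)n$ and large $n$.

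\end{document}
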